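\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rk}{\mathbf{rk}}
\newcommand{\VMC}{\textsc{Vertex Multiway Cut}}
\newcommand{\VM}{\textsc{Vertex Multicut}}
\newcommand{\GFVS}{\textsc{Group Feedback Vertex Set}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\par\medskip}

\begin{document}

\title{Quasipolynomial Kernels for Vertex Multiway Cut\\ and Group Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that \VMC, parameterized by the solution size $k$, has a randomized kernel of quasipolynomial size. That is, a polynomial time algorithm reduces an arbitrary instance, with any number of terminals, to one on $k^{\cO(\log k)}$ vertices that is equivalent to it with high probability. We obtain the same bound for \GFVS\ over arbitrary groups, and the bound $p^{\cO(1)}k^{\cO(\log k)}$ for \VM\ with $p$ terminal pairs.

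Kratsch and Wahlstr\"om gave kernels for these problems whose exponents depend on the number of terminals or on the order of the group. Wahlstr\"om obtained quasipolynomial kernels for the edge deletion versions and left the vertex deletion versions open. Polynomial kernels have recently been announced for \textsc{Edge Multiway Cut} and \textsc{Edge Multicut}. For \VMC\ on general graphs we know of no earlier kernel of size $2^{o(k)}$.

The algorithm has three ingredients:
\begin{itemize}
\item protrusions that are defined by containing few vertices of a solution, used together with an irrelevant vertex rule and divide and conquer, a combination resembling that in the kernels of Fomin, Lokshtanov, Saurabh and Thilikos for \textsc{Dominating Set};
\item the matroid technique of Kratsch and Wahlstr\"om, which we need only for a constant number of parts;
\item a counting argument on pairs of separator vertices, which finds a protrusion when a separator of linear size creates many parts.
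\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial time algorithm that replaces an instance by an equivalent one whose size is bounded by a function of the parameter $k$. Every fixed-parameter tractable problem has a kernel, but the size obtained from this general fact is typically exponential in $k$. The main question about a given problem is therefore how far below this bound one can go. The question has been especially difficult for graph separation problems, where a solution may lie arbitrarily far from the vertices it separates.

In \VMC\ the input is a graph, a set of terminals and an integer $k$, and the task is to disconnect all terminals from each other by deleting at most $k$ non-terminal vertices. In \VM\ only $p$ prescribed pairs of terminals have to be disconnected. In \GFVS\ the edges carry elements of a group, and the task is to hit all cycles whose product is not the identity. Each of the three problems is at least as general as its edge deletion version. The multiway cut problem is \textsf{NP}-hard already for three terminals~\cite{DJPSY}. Marx~\cite{Marx06} proved that \VMC\ is fixed-parameter tractable, and Cygan et al.~\cite{CPPW} solved it in time $2^kn^{\cO(1)}$.

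Kratsch and Wahlstr\"om~\cite{KW} used representative sets in matroids to give a randomized kernel with $\cO(k^{s+1})$ vertices for \VMC\ with $s$ terminals. They also gave polynomial kernels for the variant with deletable terminals, for \VM\ with a constant number of pairs, and for \GFVS\ over a fixed group. For an unbounded number of terminals, Jansen, Pilipczuk and van Leeuwen~\cite{JPvL} found a polynomial kernel on planar graphs. On general graphs, later progress has concerned edge deletion. Wahlstr\"om~\cite{Wah} proved that all minimum edge multicuts over terminals of total degree $k$ are preserved by a network with $k^{\cO(\log k)}$ edges. He derived quasipolynomial kernels for the edge versions of all three problems and left the vertex versions open. Cho and Oh~\cite{ChoOh} extended such networks to hypergraphs. Their exponent grows with the size of the hyperedges, and vertex deletion corresponds to hyperedges of unbounded size. A very recent preprint~\cite{Poly} announces networks of polynomial size and polynomial kernels for \textsc{Edge Multiway Cut} and \textsc{Edge Multicut}.

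In this work we show that the three vertex deletion problems have quasipolynomial kernels (Theorems~\ref{thm:vmc} and~\ref{thm:gfvs}). They all follow from one covering result, Theorem~\ref{thm:cover}. Given a graph, a terminal set $T$ and an integer $k$, it computes a set of $|T|^{\cO(1)}k^{\cO(\log k)}$ vertices that contains a minimum vertex cut for every partition of $T$ that can be realized with at most $k$ deletions. We do not decide whether \VMC\ has a polynomial kernel. We also note that the constants in our exponents are very large.

Vertex cuts are harder than edge cuts for the following reason. A deleted edge borders only two of the resulting parts. Hence all but a few parts have a small boundary, and this is the basis of the argument in~\cite{Wah}. A deleted vertex may border every part, so the boundary of each part may be as large as the whole solution.

We get around this with a notion of protrusion that resembles one of Fomin, Lokshtanov, Saurabh and Thilikos~\cite{FLST}. A classical protrusion~\cite{Meta} is a piece of the graph with small boundary and small treewidth. In their linear kernels for domination problems, Fomin et al.\ replace the treewidth condition by a bound on the number of solution vertices in the piece. They also reduce pieces with a non-constant boundary, by an irrelevant vertex rule applied in a divide-and-conquer manner. For separation problems, we first look for a piece in which the \emph{solution} is small, allowing its boundary to grow, and only afterwards make the boundary small. The protrusions of~\cite{FLST} are found with a structure theorem for sparse graphs. Our graphs are arbitrary, so the procedures for finding and reducing protrusions have to be different.

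\paragraph{Overview of the main ideas.}
Suppose that a huge graph has $r$ terminals. We look for a vertex that can be made undeletable without changing the optimum for any partition of the terminals. One round of the algorithm either finds such a vertex or passes to a subgraph with $r/2$ terminals, keeping an $r^{-\cO(1)}$ fraction of the vertices. There are $\cO(\log r)$ rounds, which gives the bound $r^{\cO(\log r)}$.

A round has two phases. The first finds a large protrusion that contains at most $r/4$ vertices of every solution that matters. Take polynomially many disjoint connected sets, and let $d$ be a large constant. If no $d$ of the sets can be separated by $r$ vertices, then every solution distributes the sets it avoids among fewer than $d$ parts, and the technique of~\cite{KW} applies. Otherwise we find a separator of size $2r$ for $d$ of the sets. Counting pairs of separator vertices shows that for one of these sets, nearly all pairs that are linked to it are also linked to many of the others. A solution can afford to separate only few such pairs, and so it has little to do inside that set.

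The second phase cuts the protrusion into many pieces, each with at most $r/2$ neighbors inside the protrusion. The other neighbors of the pieces lie in a common set of size $\cO(r)$. We find a piece for which these other neighbors are deleted by every solution that matters, so that they can be discarded. Here we also borrow from the near-protrusions of~\cite{FLMS}, whose boundary is small only after a solution has been removed.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the known results that we use. Section~\ref{sec:select} develops a procedure for selecting one set from a large family of connected sets. Section~\ref{sec:protr} defines our protrusions and proves a decomposition lemma for them. The kernels for \VMC\ and \VM\ are given in Section~\ref{sec:vmc}, and the kernel for \GFVS\ in Section~\ref{sec:gfvs}. Section~\ref{sec:concl} lists open questions.

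\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected. For $U\subseteq V(G)$, we write $N_G(U)$ for the set of vertices outside $U$ that have a neighbor in $U$, and $N_G[U]=U\cup N_G(U)$. The subscript $G$ is usually omitted. Disjoint paths are vertex disjoint, and a path may consist of one vertex. To \emph{bypass} a vertex is to make its neighborhood a clique and then remove the vertex. If $G'$ arises from $G$ by bypassing vertices and $X\subseteq V(G')$, then two vertices of $G'-X$ are connected in $G'-X$ exactly when they are connected in $G-X$.

\paragraph{Problems and kernels.}
We study the following problem.

\problembox{\VM}{A graph $G$, a list of $p$ pairs of vertices, called terminals, and an integer $k$.}{Is there a set $X$ of at most $k$ non-terminal vertices such that no listed pair is connected in $G-X$?}

\noindent \VMC\ is the special case in which all pairs of distinct terminals are listed. \GFVS\ is defined in Section~\ref{sec:gfvs}.

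A \emph{randomized kernel} is a randomized polynomial time algorithm that always outputs an instance of the stated size and does not increase $k$. It maps no-instances to no-instances, and it maps a yes-instance on $n$ vertices to a yes-instance with probability at least $1-2^{-n}$. In asymptotic bounds we assume $k\ge 2$.

\paragraph{Labelings.}
A \emph{boundaried graph} is a pair $(G,T)$ with $T\subseteq V(G)$. The vertices of $T$ are its \emph{terminals}. We describe a cut by recording the part in which each vertex ends up. In this description terminals may be deleted like all other vertices.

\begin{definition}[Labelings]
A \emph{labeling} $\varphi$ of $(G,T)$ assigns to each vertex either a label from some infinite set or the symbol $\bot$, so that no edge joins two vertices with different labels. Vertices assigned $\bot$ have no label and are \emph{deleted} by $\varphi$. Their number is the \emph{cost} of $\varphi$. A labeling $\psi$ \emph{serves} $\varphi$ if $\psi(t)\in\{\varphi(t),\bot\}$ for all $t\in T$. A labeling is \emph{optimal} if no labeling of smaller cost serves it.
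\end{definition}

Serving is reflexive and transitive, so every labeling is served by an optimal one of no larger cost. Deleting $T$ and giving all other vertices the same label serves every labeling. Hence an optimal labeling has cost at most $|T|$.

\begin{definition}[Irrelevant vertices]
Fix a budget $k$, and let $v\in V(G)\setminus T$. A labeling $\varphi$ is \emph{critical at $v$} if it is optimal, its cost is at most $k$, and every labeling that serves $\varphi$ at the same cost deletes $v$. The vertex $v$ is \emph{irrelevant} if no labeling is critical at $v$.
\end{definition}

Note that a labeling critical at $v$ deletes $v$.

\subsection{Known Results on Matroids and Cuts}

For a boundaried graph $(G,T)$ and $A\subseteq V(G)$, let $\rk(A)$ be the maximum number of disjoint paths from $T$ to $A$. It is at most $|T|$ and can be computed by a maximum flow algorithm.

\begin{proposition}[\cite{Mason,Marx09}]\label{prop:gammoid}
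The function $\rk$ is the rank function of a matroid on $V(G)$. Given $\varepsilon>0$, a randomized algorithm running in time polynomial in $|V(G)|$ and $\log(1/\varepsilon)$ computes a prime field $\mathbb F$ and vectors $x_u\in\mathbb F^{|T|}$, $u\in V(G)$, such that with probability at least $1-\varepsilon$, every $A\subseteq V(G)$ satisfies $\rk(A)=\dim\operatorname{span}\{x_u:u\in A\}$.
\end{proposition}

We say that $A$ \emph{spans} $A'$ if $\rk(A\cup A')=\rk(A)$. In that case every superset of $A$ spans every subset of $A'$.

A set function $f$ is \emph{symmetric} if it takes the same value on a set and on its complement. It is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B$. Such functions have Gomory--Hu trees.

\begin{proposition}[\cite{GR}]\label{prop:gh}
Let $f$ be a symmetric submodular function on the subsets of a finite set $\cW$. There is a tree with node set $\cW$ such that, for each of its edges $ab$, the side of this edge containing $a$ minimizes $f$ among all sets that contain $a$ but not $b$.
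\end{proposition}

\subsection{Known Approximation and Reduction Algorithms}

\begin{proposition}[\cite{GVY}]\label{prop:gvy}
\VMC\ has a polynomial time $2$-approximation algorithm.
\end{proposition}

\begin{proposition}[\cite{CPPW}]\label{prop:terminals}
An instance of \VMC\ can be transformed in polynomial time, without increasing $k$, into an equivalent instance with at most $2k$ terminals.
\end{proposition}

\begin{proposition}[\cite{LW}]\label{prop:lw}
\GFVS\ has a polynomial time $\cO(\log \mathrm{OPT})$-approximation algorithm.
\end{proposition}

\section{A Procedure for Selecting Connected Sets}\label{sec:select}

\begin{center}
\fbox{\parbox{0.93\textwidth}{In the lemmas of Sections~\ref{sec:select}--\ref{sec:vmc}, the budget $k$ is fixed, $(G,T)$ is a boundaried graph, and $r\ge 2$ is an integer with $|T|\le r$. ``Polynomial time'' means polynomial in $|V(G)|+r$. All constants are absolute.}}
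\end{center}

A \emph{blob} is a nonempty set $W\subseteq V(G)\setminus T$ such that $G[W]$ is connected. The blobs in a \emph{family} are always pairwise disjoint. A labeling \emph{touches} a blob if it deletes one of its vertices. For a labeling $\varphi$ and a label $\ell$, put
\[A_\ell(\varphi)=\{u\in V(G):\varphi(u)\in\{\ell,\bot\}\}.\]
If $\varphi$ does not touch $W$, then all vertices of $W$ have the same label $\ell$, and $N[W]\subseteq A_\ell(\varphi)$.

The first lemma is the pushing argument of~\cite{Marx06,KW}, stated for labelings.

\begin{lemma}\label{lem:push}
If $\varphi$ is critical at $v$, then there is no label $\ell$ such that $A_\ell(\varphi)$ spans $N(v)$.
\end{lemma}

\begin{proof}
Suppose that $A=A_\ell(\varphi)$ spans $N(v)$. By Menger's theorem, some set $S$ of size $\rk(A)$ meets all paths from $T$ to $A\cup N(v)$. Take $\rk(A)$ disjoint paths from $T$ to $A$, each stopped at its first vertex in $A$. Each of these paths contains exactly one vertex of $S$, and together they cover $S$.

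Let $R$ be the union of the components of $G-S$ that contain no terminal. Then $N(R)\subseteq S$ and $A\cup N(v)\subseteq R\cup S$. If $v$ were in $S$, then, as $v\notin T$, the part of its path before $v$ would lead from $T$ to $N(v)$ and avoid $S$. Since $v\in A$, we conclude that $v\in R$.

Let $\psi$ be equal to $\ell$ on $R$, to $\bot$ on $S\setminus A$, and to $\varphi$ elsewhere. Its values on $R\cup S$ lie in $\{\ell,\bot\}$, and outside $R$ it differs from $\varphi$ only by deletions. So $\psi$ is a labeling that serves $\varphi$.

Consider $s\in S\setminus A$, and let $a\in A$ be the end of its path. Then $a\neq s$, so $a\in R$. The predecessor of $a$ on the path has a label other than $\ell$, so $\varphi(a)=\bot$. Thus distinct newly deleted vertices $s$ correspond to distinct vertices $a$ that are no longer deleted. Hence $\psi$ costs no more than $\varphi$, and it does not delete $v$. This is a contradiction.
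\end{proof}

We will often be able to prove something about one blob under the assumption that certain other blobs are untouched. The next lemma removes this assumption at a polynomial price. Suppose that for each blob $W$, some optimal labelings have been declared \emph{bad for $W$}. A family of other blobs \emph{guards} $W$ if every labeling that is bad for $W$ touches a member of that family.

\begin{lemma}\label{lem:guard}
Let $\cW$ be a family of at least $2rs^2$ blobs. Suppose that a subroutine, given any $s$ blobs of $\cW$, returns one that is guarded by the other $s-1$. Then with at most $r|\cW|+1$ calls and polynomial additional time we can find a blob of $\cW$ for which no labeling is bad.
\end{lemma}

\begin{proof}
For each blob we keep a list of pairwise disjoint subfamilies that guard it. Initially the lists are empty. Suppose that every list has at most $r$ entries. Form a graph on $\cW$ by joining each blob to all blobs that occur in its list. Each blob contributes at most $r(s-1)$ edges, so every subgraph has a vertex of degree less than $2rs$. The greedy algorithm therefore finds an independent set of size $s$. We call the subroutine on this set and add the guarding subfamily to the list of the returned blob. By independence, the new entry is disjoint from the earlier ones.

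After at most $r|\cW|+1$ calls, the list of some blob $W$ has $r+1$ entries. A labeling bad for $W$ would touch $r+1$ disjoint blobs, whereas an optimal labeling has cost at most $r$.
\end{proof}

As a first application, we show that a boundary shared by many blobs may be regarded as deleted. Put $D(z)=2r(rz+1)^2$.

\begin{lemma}\label{lem:dead}
Given a set $Z\subseteq V(G)$ and a family of at least $D(|Z|)$ blobs disjoint from $Z$, we can find in polynomial time a blob $W$ of the family such that every labeling critical at a vertex of $W$ deletes all of $N(W)\cap Z$.
\end{lemma}

\begin{proof}
Declare a labeling bad for $W$ if it is critical at a vertex of $W$ and does not delete all of $N(W)\cap Z$. We give a subroutine for Lemma~\ref{lem:guard} with $s=r|Z|+1$.

Let $W_1,\dots,W_s$ be the given blobs. For $z\in Z$, let $M_j(z)$ be the union of the sets $N[W_i]$ with $i<j$ and $z\in N(W_i)$. Call $j$ \emph{new for $z$} if $z\in N(W_j)$ and $M_j(z)$ does not span $N[W_j]$. Such an index increases the rank of the union, so at most $r$ indices are new for $z$. Hence some $j$ is new for no $z\in Z$, and we return $W_j$.

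Suppose that $\varphi$ is bad for $W_j$ and touches none of the other $s-1$ blobs. Some $z\in N(W_j)\cap Z$ has a label $\ell$. Every blob $W_i$ with $i<j$ that is adjacent to $z$ has the label $\ell$ as well, so $M_j(z)\subseteq A_\ell(\varphi)$. Thus $A_\ell(\varphi)$ spans $N[W_j]$, contrary to Lemma~\ref{lem:push}.
\end{proof}

\section{Generalized Protrusions and their Decomposition}\label{sec:protr}

The following definition is our counterpart of the generalized protrusions of~\cite{FLST}. It puts no restriction on the structure of $G[U]$.

\begin{definition}[$h$-cut-protrusion]
Let $0\le h\le r$ be an integer. A set $U\subseteq V(G)\setminus T$ is an \emph{$h$-cut-protrusion} if $|N(U)|\le 3r$ and every labeling that is critical at a vertex of $U$ deletes at most $h$ vertices of $U$.
\end{definition}

For example, $V(G)\setminus T$ is an $h$-cut-protrusion for $h=r$ and for $h=\min\{k,r\}$. The goal of this section is to cut a large $h$-cut-protrusion into many large pieces, each with at most $2h$ neighbors inside the protrusion. We first find the pieces without regard to their neighborhoods.

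\begin{lemma}\label{lem:blobs}
Let $m,q\ge1$ be integers, and let $U\subseteq V(G)\setminus T$ satisfy $|N(U)|\le 3r$ and $|U|\ge q\,(3m+D(3r+m))$. In polynomial time we can find an irrelevant vertex, or a family of $m$ blobs in $U$ with at least $q$ vertices each.
\end{lemma}

\begin{proof}
Take a depth-first search forest of $G[U]$, and call a vertex \emph{big} if its subtree has at least $q$ vertices. If at least $m$ big vertices have no big child, their subtrees are the required blobs. Otherwise the big vertices can be partitioned into fewer than $m$ paths. Every edge of $G[U]$ joins a vertex to one of its ancestors. Hence the components that remain after removing the big vertices from $G[U]$ have fewer than $q$ vertices each. We call them \emph{twigs}.

We walk along each path and maintain a connected set $C$, which is empty at the start of the path. On reaching a vertex $z$ we add it to $C$. Then, as long as $|C|<q$ and some unused twig is adjacent to $z$, we add such a twig to $C$ and declare it used. If now $|C|\ge q$, we output $C$, put $z$ into a set $Z_0$, and reset $C$ to the empty set. If at least $m$ sets are output, we are done.

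Otherwise $|Z_0|<m$. Each output set has fewer than $2q$ vertices, and fewer than $q$ vertices are left in $C$ at the end of each path. Thus fewer than $3mq$ vertices of $U$ lie outside the unused twigs, and there are at least $D(3r+m)$ unused twigs. If a big vertex is not in $Z_0$, then all twigs adjacent to it are used. So all neighbors of unused twigs lie in $Z=Z_0\cup N(U)$.

By Lemma~\ref{lem:dead}, we find an unused twig $W$ such that every labeling critical at a vertex of $W$ deletes $N(W)$. Such a labeling also deletes a vertex of $W$, so giving all of $W$ one label would reduce its cost. Hence there is no such labeling, and every vertex of $W$ is irrelevant.
\end{proof}

We can now prove the decomposition lemma.

\begin{lemma}\label{lem:split}
There is a constant $c_1$ with the following property. Given integers $p,q\ge1$ and an $h$-cut-protrusion $U$ with $|U|\ge (rp)^{c_1}q$, in polynomial time we can find
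\begin{itemize}
\item an irrelevant vertex; or
\item a family of $p$ blobs $R\subseteq U$, each with $|R|\ge q$ and $|N(R)\cap U|\le 2h$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=G[U]$, $a=r(2p)^3$, $s=(r+1)a$ and $m=2rs^2$. For a suitable $c_1$, Lemma~\ref{lem:blobs} gives an irrelevant vertex or $m$ blobs in $U$ with at least $q$ vertices each. In the latter case we proceed in three steps.

\medskip\noindent\textbf{Step 1: Finding pairwise separable blobs.}
Call two blobs \emph{separable} if some set of at most $h$ vertices of $U$, disjoint from both, separates them in $H$. This can be tested by a flow computation. Declare a labeling bad for $W$ if it is critical at a vertex of $W$. We run the algorithm of Lemma~\ref{lem:guard} with the following subroutine.

Suppose that among the $s$ given blobs, some $W_0$ is inseparable from $r+1$ others $W_1,\dots,W_{r+1}$. As ranks are at most $r$, there is $j\ge1$ such that $\bigcup_{1\le i<j}N[W_i]$ spans $N[W_j]$. We return $W_j$. To see that it is guarded, let $\varphi$ be bad for $W_j$ and touch none of the other given blobs. Since $\varphi$ deletes at most $h$ vertices of $U$, each of $W_1,\dots,W_{j-1}$ has the same label $\ell$ as $W_0$. Then $A_\ell(\varphi)$ spans $N[W_j]$, contrary to Lemma~\ref{lem:push}.

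If this case occurs in every call, then Lemma~\ref{lem:guard} yields a blob of irrelevant vertices. Otherwise, in some call each of the $s$ blobs is inseparable from at most $r$ others. We then stop and greedily choose $a$ pairwise separable blobs among them.

\medskip\noindent\textbf{Step 2: Making the separators avoid all blobs.}
For each pair of the $a$ blobs, fix a separator as in the definition. An \emph{obstacle} consists of a pair and a third blob that meets the separator of this pair. There are at most $ra^2/2$ obstacles. The expected number of obstacles inside a uniformly random subfamily of size $2p$ is at most $(ra^2/2)(2p/a)^3=1/2$. By the method of conditional expectations we find a subfamily $\cW$ of size $2p$ without obstacles.

\medskip\noindent\textbf{Step 3: Isolating half of the blobs.}
Call $R\subseteq U$ \emph{feasible} for $\mathcal A\subseteq\cW$ if $R$ contains all blobs of $\mathcal A$ and $N_H[R]$ avoids all blobs of $\cW\setminus\mathcal A$. Feasible sets exist because the blobs are pairwise non-adjacent. Let $f(\mathcal A)$ be the minimum of $|N_H(R)|$ over the feasible sets $R$.

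Replacing $R$ by $U\setminus N_H[R]$ shows that $f$ is symmetric. If $R$ and $R'$ are feasible for $\mathcal A$ and $\mathcal A'$, then $R\cup R'$ and $R\cap R'$ are feasible for $\mathcal A\cup\mathcal A'$ and $\mathcal A\cap\mathcal A'$. As $|N_H(\cdot)|$ is submodular, so is $f$. By Step~2, any two blobs of $\cW$ are separated by some $\mathcal A$ with $f(\mathcal A)\le h$. Hence each side of each edge in the tree of Proposition~\ref{prop:gh} has value at most $h$. At least $p$ nodes of this tree have degree at most two. For such a node $W$, the set $\cW\setminus\{W\}$ is a union of at most two sides of edges, so $f(\{W\})\le 2h$.

For $p$ such blobs $W$ we compute, by maximum flow, an inclusion-minimal set $R_W$ attaining $f(\{W\})$. It is connected, since its component containing $W$ also attains the minimum. It remains to check that two of these sets, $R$ and $R'$, are disjoint. We use the standard inequality
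\[|N_H(R\setminus N_H[R'])|+|N_H(R'\setminus N_H[R])|\le |N_H(R)|+|N_H(R')|.\]
It holds because a vertex counted on the left lies in $N_H(R)\cup N_H(R')$, and a vertex counted twice on the left lies in $N_H(R)\cap N_H(R')$. The sets $R\setminus N_H[R']$ and $R'\setminus N_H[R]$ are feasible for the same blobs as $R$ and $R'$, so both attain the minimum. By minimality, $R\cap N_H[R']=\emptyset$.
\end{proof}

\section{Kernelization Algorithm for \VMC}\label{sec:vmc}

The two phases of a round are described by the following lemmas. The first one finds a protrusion.

\begin{lemma}\label{lem:find}
There is a constant $c_2$ with the following property. Let $q\ge1$ be an integer with $|V(G)\setminus T|\ge r^{c_2}q$. Given vectors representing $\rk$ as in Proposition~\ref{prop:gammoid}, we can find in polynomial time an irrelevant vertex, or an $\lfloor r/4\rfloor$-cut-protrusion with at least $q$ vertices.
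\end{lemma}

The second one converts a bound on the solution into a bound on the number of terminals.

\begin{lemma}\label{lem:shrink}
There is a constant $c_3$ with the following property. Given an integer $q\ge1$ and an $h$-cut-protrusion $U$ with $|U|\ge r^{c_3}q$, we can find in polynomial time an irrelevant vertex, or a boundaried graph $(G',T')$ such that
\begin{itemize}
\item $G'$ is an induced subgraph of $G[U]$, $|T'|\le 2h$ and $|V(G')\setminus T'|\ge q$; and
\item every irrelevant vertex of $(G',T')$ is irrelevant in $(G,T)$.
\end{itemize}
\end{lemma}

We first derive the kernels from these lemmas. For powers of two $r$, define $\nu(1)=1$ and $\nu(r)=r^{c_2+c_3}\nu(r/2)$. Then $\nu(r)=r^{\cO(\log r)}$.

\begin{lemma}\label{lem:irrelevant}
Let $r$ be a power of two, where we also allow $r=1$. If $|T|\le r$ and $|V(G)\setminus T|\ge\nu(r)$, then we can find an irrelevant vertex with error probability at most $\varepsilon$, in time polynomial in $|V(G)|$ and $\log(1/\varepsilon)$.
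\end{lemma}

\begin{proof}
If $r=1$, all non-terminals can receive a common label that does not conflict with the terminal, if there is one. So optimal labelings delete no non-terminal, and every non-terminal is irrelevant.

Let $r\ge2$. We compute vectors by Proposition~\ref{prop:gammoid} and apply Lemma~\ref{lem:find} with $q=r^{c_3}\nu(r/2)$. To the resulting protrusion we apply Lemma~\ref{lem:shrink} with $q=\nu(r/2)$. Unless an irrelevant vertex is found on the way, we obtain $(G',T')$ with $|T'|\le r/2$ and at least $\nu(r/2)$ non-terminals, and we recurse on it. The only source of error is Proposition~\ref{prop:gammoid}, which is used at most $\log_2 r$ times.
\end{proof}

The algorithm has a single reduction rule.

\begin{description}
\item[Irrelevant Vertex Rule:] Bypass an irrelevant vertex.
\end{description}

\begin{theorem}\label{thm:cover}
There is a randomized polynomial time algorithm that, given a boundaried graph $(G,T)$ on $n$ vertices and an integer $k$, computes a set $Z$ with $T\subseteq Z\subseteq V(G)$ and $|Z|\le |T|^{\cO(1)}k^{\cO(\log k)}$ such that the following holds with probability at least $1-2^{-n}$. Every labeling of cost at most $k$ is served by a labeling of no larger cost that deletes only vertices of $Z$.
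\end{theorem}

\begin{proof}
If $|T|\le1$, take $Z=T$. Otherwise let $r=|T|$, and let $r'$ be the least power of two with $r'\ge 2k$. As long as the current graph has at least $r^{c_3}\nu(r')$ non-terminals, we apply Lemma~\ref{lem:shrink} to the set of all non-terminals, with $h=\min\{k,r\}$ and $q=\nu(r')$. If it returns a boundaried graph, we apply Lemma~\ref{lem:irrelevant} to that graph, with $r'$ and $\varepsilon=2^{-n}/n$. In both cases we obtain a vertex to which we apply the Irrelevant Vertex Rule. (If an erroneous run returns no vertex, we bypass any non-terminal.) Let $Z$ be the vertex set of the final graph. It has the stated size. With probability at least $1-2^{-n}$, every vertex was irrelevant at the moment when it was bypassed. Assume that this is so.

Consider one step, in which $v$ is bypassed. A labeling of cost at most $k$ is served by an optimal one of no larger cost. That labeling is not critical at $v$, so it is served at the same cost by a labeling that keeps $v$. In the latter, all undeleted neighbors of $v$ have the same label, so it restricts to a labeling of the new graph. Conversely, in a labeling of the new graph the undeleted vertices of the clique $N(v)$ have the same label. So it extends to the old graph without deleting $v$. The theorem follows by induction on the number of steps.
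\end{proof}

\begin{theorem}\label{thm:vmc}
\VMC\ has a randomized kernel with $k^{\cO(\log k)}$ vertices. \VM\ with $p$ pairs has a randomized kernel with $p^{\cO(1)}k^{\cO(\log k)}$ vertices.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:terminals}, it suffices to treat \VM. We may assume $k\le|V(G)|$. Let $S$ be the set of terminals, so $|S|\le 2p$. Form $G^+$ by replacing each vertex of $S$ by $k+1$ copies, where two vertices of $G^+$ are adjacent if their originals are. Let $T$ be the set of all copies, and let $Z$ be the set given by Theorem~\ref{thm:cover} for $(G^+,T)$ and $k$. We output the instance obtained from $G$ by bypassing all vertices outside $S\cup(Z\setminus T)$. Its solutions are exactly those solutions of the input that lie in $Z\setminus T$.

Suppose that the input has a solution $X$. Let $\varphi$ be the labeling of $G^+$ that deletes $X$ and labels every other vertex by the component of $G-X$ containing its original. Let $\psi$ be the labeling that Theorem~\ref{thm:cover} provides for $\varphi$, and let $X'\subseteq Z\setminus T$ be the set of non-terminals it deletes. Since $\psi$ has cost at most $k$, we have $|X'|\le k$, and every vertex of $S$ has a copy that $\psi$ keeps. A path in $G-X'$ between two terminals therefore gives a path in $G^+$ between copies of them on which $\psi$ deletes nothing. These copies have the same label in $\psi$, and hence in $\varphi$. So the two terminals are connected in $G-X$ and do not form a listed pair. Thus $X'$ is a solution.
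\end{proof}

\subsection{Counting Pairs and proofs of Lemmas~\ref{lem:find} and~\ref{lem:shrink}}

The next lemma deals with a separator that is shared by many parts. Put $t=2^{15}$ and $d=2^{26}$.

\begin{lemma}\label{lem:pairs}
Let $S$ be a set of at most $2r$ vertices, and let $W_1,\dots,W_d$ be blobs that lie in distinct components of $G-S$. In polynomial time we can find an index $j$ such that every optimal labeling that touches no $W_i$ with $i\neq j$ deletes at most $r/4$ vertices of $W_j$.
\end{lemma}

\begin{proof}
Let $B=S\cup T$, so $|B|\le 3r$, and let $P_i$ be the vertex set of the component of $G-B$ that contains $W_i$. The sets $P_i$ are pairwise disjoint. For $Y\subseteq B$, let $\rho_i(Y)$ be the maximum number of disjoint paths from $Y$ to $W_i$ in which all vertices but the first lie in $P_i$.

We construct sets $K_i\subseteq B$ greedily. Start with $K_i=\emptyset$. While $\rho_i(B\setminus K_i)>r/8$, take a maximum family of such paths and add their first vertices to $K_i$. There are at most $24$ iterations. At the end we have:
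\begin{enumerate}
\item[(a)] $\rho_i(B\setminus K_i)\le r/8$;
\item[(b)] each vertex of $K_i$ is assigned a path through $P_i$ to $W_i$, and each vertex of $P_i$ lies on at most $24$ of these paths.
\end{enumerate}
Call a pair in $K_j\times K_j$ \emph{fresh for $j$} if it belongs to fewer than $t$ of the sets $K_i\times K_i$ with $i<j$. Each of the at most $9r^2$ pairs in $B\times B$ is fresh for at most $t$ indices. So we can choose $j$ with at most $9r^2t/d\le r^2/128$ fresh pairs.

Let $\varphi$ be an optimal labeling that touches no $W_i$ with $i\ne j$, and let $X$ be the set it deletes. A \emph{conflict} is an ordered pair of vertices of $B\setminus X$ with different labels. Let $i\neq j$. If a vertex of $K_i\setminus X$ does not have the label of $W_i$, then its path meets $X\cap P_i$. By~(b), there are at most $24|X\cap P_i|$ such vertices. Every conflict in $K_i\times K_i$ involves one of them, so there are at most $2\cdot3r\cdot24|X\cap P_i|=144r|X\cap P_i|$ conflicts in $K_i\times K_i$. As $|X|\le r$, these bounds add up to at most $144r^2$. A conflict in $K_j\times K_j$ that is not fresh for $j$ is counted at least $t$ times in this sum. Therefore the number of conflicts in $K_j\times K_j$ is at most
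\[\frac{144r^2}{t}+\frac{r^2}{128}\le\frac{r^2}{64}.\]

Let $\ell$ be a most frequent label on $K_j\setminus X$, or any label if this set is empty. Let $\mu$ be the number of vertices of $K_j\setminus X$ with a label other than $\ell$. Each of them is in conflict with at least $\mu$ vertices of $K_j$. Thus $\mu^2\le r^2/64$, that is, $\mu\le r/8$. By~(a), the set $Y=B\setminus A_\ell(\varphi)$ satisfies
\[\rho_j(Y)\le\mu+\rho_j(B\setminus K_j)\le r/4.\]

By Menger's theorem, some set $S'$ of at most $r/4$ vertices meets all paths from $Y$ to $W_j$ in $G[Y\cup P_j]$. Let $R$ be the set of vertices reachable from $W_j\setminus S'$ in $G[Y\cup P_j]-S'$. Then $R\subseteq P_j$, $W_j\subseteq R\cup S'$ and $N(R)\subseteq S'\cup A_\ell(\varphi)$. Change $\varphi$ by giving $R$ the label $\ell$ and deleting $S'$. The result is a labeling that serves $\varphi$ and has cost at most $|X|-|X\cap W_j|+|S'|$. Since $\varphi$ is optimal, $|X\cap W_j|\le|S'|\le r/4$.
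\end{proof}

When there is no such separator, we use the multilinear argument behind representative sets, which goes back to Lov\'asz~\cite{Lovasz} and was applied to cuts in~\cite{KW,Wah}.

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Put $s=r^d+1$ and $p=2rs^2$. For a suitable $c_2$ we can apply Lemma~\ref{lem:split} to the $r$-cut-protrusion $V(G)\setminus T$. Unless it finds an irrelevant vertex, we obtain $p$ blobs $W$ with $|W|\ge q$ and $|N(W)|\le 2r+|T|\le3r$. Declare a labeling bad for $W$ if it is critical at a vertex of $W$ and deletes more than $r/4$ vertices of $W$. A blob for which no labeling is bad is the required protrusion. So it suffices to give a subroutine for Lemma~\ref{lem:guard}.

Let $W_1,\dots,W_s$ be the given blobs. For every choice of $d$ pairwise non-adjacent blobs among them, contract each chosen blob to a vertex and run the algorithm of Proposition~\ref{prop:gvy} to separate these $d$ vertices. All other vertices of $G$ may be deleted. As $d$ is a constant, this takes polynomial time.

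\medskip\noindent\textbf{Case 1: Some run returns at most $2r$ vertices.}
We return the blob given by Lemma~\ref{lem:pairs}. It is guarded by the other $d-1$ chosen blobs, and hence by the other $s-1$ given blobs.

\medskip\noindent\textbf{Case 2: No run does.}
Then no set of at most $r$ vertices avoids $d$ of the blobs and separates them pairwise. For $A\subseteq V(G)$ write $L(A)=\operatorname{span}\{x_u:u\in A\}$, and put $F_i=L(N[W_i])$. The tensor powers $F_i^{\otimes d}$ lie in a space of dimension at most $r^d<s$. By Gaussian elimination we find $j$ with
\begin{equation}\label{eq:tensor}
F_j^{\otimes d}\subseteq\sum_{i<j}F_i^{\otimes d},
\end{equation}
and we return $W_j$.

Suppose that $\varphi$ is bad for $W_j$ and touches none of the other $s-1$ blobs. Its cost is at most $r$, so these blobs carry fewer than $d$ distinct labels. Let $\ell_1,\dots,\ell_d$ be a list of labels that includes all of them. By Lemma~\ref{lem:push}, for each $b\in\{1,\dots,d\}$ there is a vector $y_b\in F_j\setminus L(A_{\ell_b}(\varphi))$. Choose a linear functional $g_b$ that vanishes on $L(A_{\ell_b}(\varphi))$ and has $g_b(y_b)=1$. If $i\ne j$ and $W_i$ has the label $\ell_b$, then $g_b$ vanishes on $F_i$. Hence $g_1\otimes\dots\otimes g_d$ vanishes on the right side of~\eqref{eq:tensor}. But it takes the value $1$ on $y_1\otimes\dots\otimes y_d\in F_j^{\otimes d}$, a contradiction. So $W_j$ is guarded by the other blobs.
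\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
For a suitable $c_3$ we can apply Lemma~\ref{lem:split} to $U$ with $p=D(3r)$. Unless it finds an irrelevant vertex, we apply Lemma~\ref{lem:dead} to the resulting family with $Z=N(U)$, and we obtain a blob $W$. Put $T'=N(W)\cap U$ and $G'=G[W\cup T']$. Then $|T'|\le 2h$ and $|W|\ge q$.

Let $\varphi$ be critical at $v\in W$ in $(G,T)$, and let $\varphi'$ be its restriction to $G'$. We must show that $\varphi'$ is critical at $v$ in $(G',T')$. Its cost is at most $k$. By the choice of $W$, the labeling $\varphi$ deletes $N(W)\setminus T'$.

Let $\psi'$ be a labeling of $(G',T')$ that serves $\varphi'$, and extend it to a map $\psi$ on $V(G)$ by the values of $\varphi$. An edge that leaves $V(G')$ from $W$ ends at a deleted vertex. On $T'$, the map $\psi$ differs from $\varphi$ only by deletions. So $\psi$ is a labeling, and it serves $\varphi$ because $T\cap V(G')=\emptyset$. The costs of $\psi$ and $\varphi$ differ by the same amount as those of $\psi'$ and $\varphi'$. Therefore $\psi'$ is not cheaper than $\varphi'$, and if it has the same cost, then it deletes $v$.
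\end{proof}

\section{Kernelization Algorithm for \GFVS}\label{sec:gfvs}

Let $\Gamma$ be a group, given by an oracle for products, inverses and equality. In a \emph{$\Gamma$-graph}, each edge consists of two opposite arcs whose \emph{values} are mutually inverse elements of $\Gamma$. Loops and parallel edges are allowed. A cycle is \emph{null} if the product of the values along it is the identity.

\problembox{\GFVS}{A $\Gamma$-graph $G$ and an integer $k$.}{Is there a set $X$ of at most $k$ vertices such that all cycles of $G-X$ are null?}

A \emph{potential} is a map $\pi$ from the vertices to $\Gamma$ such that $\pi(u)g=\pi(v)$ for every arc from $u$ to $v$ of value $g$. Propagating values along a spanning forest shows that a potential exists exactly when all cycles are null.

To apply Theorem~\ref{thm:cover}, we need to bound the number of values that occur. The following preprocessing uses standard ideas; compare~\cite{KW,Wah}.

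\begin{lemma}\label{lem:group}
In polynomial time we can solve an instance of \GFVS, or transform it, without increasing $k$, into an equivalent instance with a simple graph $G$ and a set $S\subseteq V(G)$ such that the following holds. All arcs of $G-S$ have the identity as their value. Both $|S|$ and the number of pairs $(s,g)$ such that an arc of value $g$ leads from $s\in S$ to $G-S$ are polynomial in the original $k$.
\end{lemma}

\begin{proof}
Subdividing edges does not change the optimum, so we may assume that $G$ is simple. By Proposition~\ref{prop:lw}, we reject or find a set $S$ of size $\cO(k\log k)$ such that $G-S$ has a potential $\pi$. Extend $\pi$ by the identity on $S$, and replace the value $g$ of each arc from $u$ to $v$ by $\pi(u)g\pi(v)^{-1}$. This does not change which cycles are null, and all values in $G-S$ become the identity.

For $s\in S$, form an instance of \VMC\ from $G-S$ as follows. For each value of an arc from $s$ to $G-S$, add a terminal adjacent to the heads of the arcs from $s$ with this value. A solution that avoids $s$ must separate these terminals. Let $Y_s$ be the set returned by Proposition~\ref{prop:gvy}. If $|Y_s|>2k$, then $s$ is in every solution. In that case we delete $s$, decrease $k$ and repeat, rejecting if $k$ becomes negative. At the end, $B=S\cup\bigcup_{s\in S}Y_s$ has polynomial size. For each component $C$ of $G-B$ and each $b\in N(C)$, all arcs from $b$ to $C$ have the same value $\gamma(b,C)$.

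For each ordered pair of distinct $a,b\in B$, classify the components $C$ adjacent to both by the element $\gamma(a,C)\gamma(b,C)^{-1}$. Select $k+2$ classes and mark $k+1$ components in each selected class, taking all of them whenever there are fewer. Delete all components that were never marked. Polynomially many components remain, which gives the bound on the number of pairs $(s,g)$.

To see that the deletion is safe, let $X$ be a solution of the reduced instance, with potential $\pi$. Let $C$ be a deleted component, and let $a,b\in N(C)\setminus X$ be distinct. Every remaining component that is adjacent to both and avoids $X$ is in the class of $\pi(a)^{-1}\pi(b)$. If $k+2$ classes had been selected for $(a,b)$, two of them would contain such a component. So all classes were selected. Then $k+1$ components were marked in the class of $C$, and one of them avoids $X$. It follows that $\pi(a)\gamma(a,C)=\pi(b)\gamma(b,C)$. Hence $\pi$ extends to $C$ by a constant.
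\end{proof}

\begin{theorem}\label{thm:gfvs}
\GFVS\ has a randomized kernel with $k^{\cO(\log k)}$ vertices and edges, where the bound does not depend on the group.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:group}. Form an undirected graph $H$ from $G-S$ by adding, for each pair $(s,g)$ in that lemma, $k+1$ terminals adjacent to the heads of all arcs of value $g$ from $s$ to $G-S$. Let $T$ be the set of these terminals. Apply Theorem~\ref{thm:cover} to $(H,T)$ with the budget $k+|T|$, choosing $\varepsilon$ in its proof according to the size of the input instance. Let $Z$ be the resulting set, and put $Z'=S\cup(Z\setminus T)$. Then $|Z'|=k^{\cO(\log k)}$.

We claim that if there is a solution $X$, then there is one inside $Z'$. Let $\pi$ be a potential of $G-X$. Define a labeling $\varphi$ of $H$ that deletes $X\setminus S$ and the terminals of all pairs $(s,g)$ with $s\in X$. Every other non-terminal $u$ gets the label $\pi(u)$, and the terminals of every other pair $(s,g)$ get the label $\pi(s)g$. Let $\psi$ be the labeling that Theorem~\ref{thm:cover} provides for $\varphi$. It deletes all terminals that $\varphi$ deletes, and at most $|X\setminus S|\le k$ further vertices. So each pair $(s,g)$ with $s\notin X$ retains a terminal with the label $\pi(s)g$.

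Let $X'\subseteq Z'$ consist of $X\cap S$ and the non-terminals deleted by $\psi$. Then $|X'|\le k$. On each component $C$ of $G-(S\cup X')$ the labeling $\psi$ is constant. If an arc of value $g$ leads from $s\in S\setminus X$ to $C$, this constant is $\pi(s)g$. We therefore obtain a potential of $G-X'$ by using $\pi$ on $S\setminus X$, $\psi$ on the components entered by such an arc, and the identity elsewhere. This proves the claim.

Finally we remove the components $C$ of $G-Z'$. For every two arcs that lead into the same $C$, from $a$ with value $g$ and from $b$ with value $g'$, we add an arc from $a$ to $b$ with value $g(g')^{-1}$, and we discard duplicates. Potentials are constant on each $C$. Hence, for $X\subseteq Z'$, a map on $Z'\setminus X$ is a potential of the new graph minus $X$ exactly when it extends to a potential of $G-X$. So the solutions of the new instance are the old solutions inside $Z'$. By Lemma~\ref{lem:group}, any two vertices are joined by $k^{\cO(1)}$ edges.
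\end{proof}

\section{Conclusions}\label{sec:concl}

We have given randomized quasipolynomial kernels for \VMC, \VM\ and \GFVS\ on general graphs. Two questions remain.
\begin{enumerate}
\item Does \VMC\ have a polynomial kernel?
\item Can our kernels be made deterministic?
\end{enumerate}
For the first question, it would suffice to replace $\lfloor r/4\rfloor$ in Lemma~\ref{lem:find} by $r^{1-\delta}$, for a fixed $\delta>0$ and all large $r$. The exponents lost in the successive rounds would then form a geometric series. For the second, randomness enters only through Proposition~\ref{prop:gammoid}. Koana and Kumabe~\cite{KK} have recently obtained a deterministic polynomial kernel for \textsc{Odd Cycle Transversal}, and it would be interesting to know whether their methods can replace Case~2 in the proof of Lemma~\ref{lem:find}.

\end{document}
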